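\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof that a random graph is even-degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An even-degenerate graph is one that can be reduced to at most two vertices by deleting one vertex of even degree at a time. Chao, Dong, and Xu proved that, for constants $p\in(0,1)$ and $\alpha>0$, the random graph $G(n,p)$ lacks this property with probability at most $e^{-\Omega(n^{1/2-\alpha})}$, and they left the true order of the exponent open. We give a short elementary proof of their theorem, which also shows that the probability is $e^{-\Theta(n)}$.
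\end{abstract}

\maketitle

\section{Introduction}

An $n$-vertex graph $G$ is called \emph{even-degenerate} if its vertices can be listed as $v_1,\dots,v_n$ so that each of $v_1,\dots,v_{n-2}$ has an even number of neighbors later in the list. The last two vertices are exempt for a parity reason: in any such list, $v_{n-1}v_n$ is an edge exactly when $e(G)$ is odd.

This notion grew out of the theory of graph codes \cite{Alon24,AGKMS23}. In his work on linear graph codes, Versteegen \cite{Ver25} introduced \emph{even-decomposable} graphs, in which one may delete a whole independent set at each step, provided that it meets an even number of edges. He showed that almost every graph with an even number of edges can be emptied in this way. Alon asked whether deleting single vertices is already enough, and Janzer and Yip gave the following answer.

\begin{theorem}[{\cite[Theorem 1.13]{JY24}}]\label{thm:JY}
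The probability that $G(n,1/2)$ is not even-degenerate is $e^{-\Theta(n)}$.
\end{theorem}

Their argument is specific to $p=1/2$, and they asked what happens at other densities. Chao, Dong, and Xu treated every constant $p$, with a weaker bound.

\begin{theorem}[{\cite[Theorem 1.3]{CDX25}}]\label{thm:CDX}
Fix $p\in(0,1)$ and $\alpha>0$. The probability that $G(n,p)$ is not even-degenerate is at most $e^{-\Omega(n^{1/2-\alpha})}$.
\end{theorem}

They also noted a lower bound of $e^{-O(n)}$ and posed the problem of closing the gap. As far as we know, theirs is the only previous proof for general $p$. In this paper we give a much shorter one, which closes the gap as well.

\begin{theorem}\label{thm:main}
Let $n\ge 4$, $p\in(0,1)$, and $\rho=\min\{p,1-p\}$. For $G\sim G(n,p)$,
\[
\rho^{2n}\le \PP[G\text{ is not even-degenerate}]\le n^4e^{-\rho^5n}.
\]
\end{theorem}

For constant $p$ the probability is therefore $e^{-\Theta(n)}$, so Theorem~\ref{thm:main} contains both Theorem~\ref{thm:JY} and Theorem~\ref{thm:CDX}. It also allows $p$ to vary with $n$: the graph $G(n,p)$ is even-degenerate with high probability whenever $\rho\ge(5\ln n/n)^{1/5}$.

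The proof is self-contained. Its starting point, Lemma~\ref{lem:union}, is a known fact about acyclic orientations with prescribed in-degree parities, which appears in the work of Kir\'aly and Kisfaludi-Bak \cite{KK14} on dual-critical graphs. See \cite{GPS26} for recent work on such orientations.

\medskip

\paragraph{\textbf{Paper Organization}}
Section~\ref{sec:strategy} outlines the argument and compares it with that of \cite{CDX25}. Section~\ref{sec:prelim} contains the lemma just mentioned. In Section~\ref{sec:merging} we define a merging procedure and derive from it a deterministic sufficient condition for even-degeneracy. In Section~\ref{sec:proof} we check this condition in $G(n,p)$ and deduce Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Notations}. We write $[n]=\{1,\dots,n\}$, and all congruences are modulo $2$. For disjoint vertex sets $X$ and $Y$, let $e(X)$ be the number of edges inside $X$ and $e(X,Y)$ the number of edges between $X$ and $Y$. We abbreviate $e(\{v\},Y)$ to $e(v,Y)$. The \emph{status} of a pair of vertices is whether or not it is an edge, and to \emph{toggle} the pair is to change its status.

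\section{Proof strategy}\label{sec:strategy}

A large random graph has many vertices of even degree, so the difficulty lies at the end of the deletion process, when few choices remain. The proof in \cite{CDX25} deals with this by recursion. It deletes about three quarters of the vertices in two different ways, and shows that the two remaining graphs are nearly independent and nearly random. Most of the work goes into controlling the many parities exposed along the way.

We instead start from an ordering that is already correct at its end, and repair the rest. Call a vertex other than the last two \emph{bad} if it has an odd number of later neighbors. There are three steps.
\begin{enumerate}
\item Building the ordering greedily from the back, we obtain a final segment of linear length with no bad vertices. This exposes only one parity per vertex.
\item We pass through the ordering from the front and group the vertices into parts. Each new vertex is merged with all the parts to which it sends an odd number of edges. If every part ends up with an even number of bad vertices, then reordering the parts internally and listing them one after another leaves no bad vertex.
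\item The last two vertices can be chosen so that the total number of bad vertices is even. It is then enough that all bad vertices end up in the same part. Each vertex of the final segment unites the parts of two given bad vertices with probability at least a constant, so they stay apart with probability $e^{-\Omega(n)}$. A union bound finishes the proof.
\end{enumerate}
Setting aside a structure to deal with leftovers is the familiar idea of absorption. Janzer and Yip \cite{JY24} used it for even-decomposability, with induced copies of a fixed graph as absorbers. Here the final segment plays that role.

\section{Preliminaries}\label{sec:prelim}

In any ordering of a vertex set $X$, the numbers of later neighbors within $X$ add up to $e(X)$. We will work with sets for which this is the only constraint on their parities.

\begin{definition}[Flexible set]
A nonempty set $X\subseteq V(G)$ is \emph{flexible} if for every $t\colon X\to\ZZ$ with $\sum_{v\in X}t(v)\equiv e(X)$, there is an ordering of $X$ in which the number of later neighbors in $X$ of each vertex $v$ is congruent to $t(v)$. We say that such an ordering \emph{realizes} $t$.
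\end{definition}

A single vertex is flexible. By \cite[Theorem 3]{KK14}, the flexible sets are exactly those that induce dual-critical graphs. We need only the following step from the proof of that theorem, and we reproduce its argument.

\begin{lemma}[\cite{KK14}]\label{lem:union}
If $X$ and $Y$ are disjoint flexible sets and $e(X,Y)$ is odd, then $X\cup Y$ is flexible.
\end{lemma}

\begin{proof}
Write $t(S)=\sum_{v\in S}t(v)$, and suppose that $t(X)+t(Y)\equiv e(X\cup Y)\equiv e(X)+e(Y)+1$. By symmetry, we may assume that $t(X)\equiv e(X)+1$ and $t(Y)\equiv e(Y)$. For $v\in X$, put $t'(v)=t(v)-e(v,Y)$, so that $t'(X)\equiv e(X)$. An ordering of $X$ realizing $t'$, followed by an ordering of $Y$ realizing $t|_Y$, realizes $t$.
\end{proof}

\section{The merging procedure}\label{sec:merging}

Throughout this section, $G$ is a fixed graph on $n\ge 3$ vertices.

\begin{definition}[Merging procedure]\label{def:merging}\quad

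\textbf{Input}: an ordering $v_1,\dots,v_n$ of $V(G)$.

\textbf{Output}: for each $0\le i\le n-2$, a partition $\cP_i$ of $\{v_1,\dots,v_i\}$.

\textbf{Procedure}: Start with $\cP_0=\varnothing$. In step $i$, for $i=1,\dots,n-2$, form a new part consisting of $v_i$ and the vertices of all parts $X\in\cP_{i-1}$ for which $e(v_i,X)$ is odd. This new part and the remaining parts of $\cP_{i-1}$ make up $\cP_i$.
\end{definition}

Parts are never split, and for a given ordering, $\cP_i$ depends only on the graph induced on $\{v_1,\dots,v_i\}$.

\begin{lemma}\label{lem:parts}
Let $1\le i\le n-2$ and $X\in\cP_i$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $v_j\notin X$ with $j\le i$ has an even number of neighbors in $X\cap\{v_1,\dots,v_{j-1}\}$;
\item $e(X,Y)$ is even for every other part $Y\in\cP_i$;
\item $X$ is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (a) is a union of parts of $\cP_{j-1}$. None of them was merged with $v_j$, so $v_j$ sends an even number of edges to each. This proves (a). Counting each edge between $X$ and $Y$ at its later endpoint, we get (b) from (a).

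We prove (c) by induction on $i$. Let $X_1,\dots,X_k\in\cP_{i-1}$ be the parts merged with $v_i$, where possibly $k=0$. By (b) for $\cP_{i-1}$, each $X_\ell$ sends an odd number of edges to $\{v_i\}\cup X_1\cup\dots\cup X_{\ell-1}$. Starting from $\{v_i\}$ and applying Lemma~\ref{lem:union} $k$ times shows that the new part is flexible.
\end{proof}

Let $d^+(v_i)=e(v_i,\{v_{i+1},\dots,v_n\})$. As in Section~\ref{sec:strategy}, we call $v_i$ \emph{bad} if $i\le n-2$ and $d^+(v_i)$ is odd.

\begin{proposition}\label{prop:criterion}
Let $R=\{v_{n-1},v_n\}$. If $e(R)\equiv e(G)$ and no two bad vertices lie in different parts of $\cP_{n-2}$, then $G$ is even-degenerate.
\end{proposition}

\begin{proof}
Since $\sum_{i\le n-2}d^+(v_i)=e(G)-e(R)$ is even, the number of bad vertices is even. A part $X\in\cP_{n-2}$ contains all of them or none, so $\sum_{v\in X}d^+(v)$ is even. This sum counts the edges whose earlier endpoint is in $X$. The later endpoint of such an edge lies in $X$, in $R$, or in another part, and by Lemma~\ref{lem:parts}(a) the number of edges of the third kind is even. Hence
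\begin{equation}\label{eq:part}
e(X,R)\equiv e(X)\qquad\text{for every }X\in\cP_{n-2}.
\end{equation}

We now build a new ordering of $V(G)$. List the parts one after another in any order, and put $R$ at the end. For a part $X$, let $Z$ be the union of $R$ and the parts listed after $X$. By Lemma~\ref{lem:parts}(b) and \eqref{eq:part},
\[
\sum_{v\in X}e(v,Z)=e(X,Z)\equiv e(X,R)\equiv e(X).
\]
As $X$ is flexible, we can order it so as to realize $t(v)=e(v,Z)$. The total number of later neighbors of each $v\in X$ is then congruent to $t(v)+e(v,Z)\equiv0$. Doing this for every part gives the required ordering.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G\sim G(n,p)$ have vertex set $[n]$. We first fix the last two vertices of the ordering, and afterwards take a union bound over them.

\begin{proposition}\label{prop:pair}
For every fixed set $R\subseteq[n]$ of size two,
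\[
\PP[e(R)\equiv e(G)\text{ and $G$ is not even-degenerate}]\le\binom n2(1-\rho^5)^{n-2}.
\]
\end{proposition}

\begin{proof}
By symmetry we may take $R=\{1,2\}$. Let $W=\{3,\dots,n\}$. Define a random set $A\subseteq W$ by going through $w=3,\dots,n$ in turn and applying the rule
\begin{equation}\label{eq:greedy}
w\in A\quad\Longleftrightarrow\quad w\text{ has an even number of neighbors in }R\cup(A\cap[w-1]).
\end{equation}
Let $B=W\setminus A$. Let $v_1,\dots,v_n$ list first $B$, then $A$, and then $R$, each in decreasing order, and run the merging procedure on this ordering. The vertices that come after $w\in A$ are exactly those of $R\cup(A\cap[w-1])$, so every bad vertex is in $B$. By Proposition~\ref{prop:criterion}, it is enough to bound the probability of the event $\cE$ that some two vertices of $B$ lie in different parts of $\cP_{n-2}$. (In doing so, we do not condition on $e(R)\equiv e(G)$.)

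We will condition on $A$, which fixes the ordering. The pairs inside $W$ need not remain independent, but the following weaker property is all we need.

\begin{claim}\label{claim:toggle}
Let $u<v$ be vertices of $W$. Condition on the value of $A$ and on the statuses of any collection of pairs inside $W$ other than $uv$. Then each of the two statuses of $uv$ has probability at least $\rho^2$.
\end{claim}

\begin{proof}[Proof of the claim]
Say that we condition on $A=A_0$. This event holds exactly when \eqref{eq:greedy}, with $A_0$ in place of $A$, holds for all $w\in W$. Consider the involution on graphs that toggles $uv$ if $u\notin A_0$, and toggles both $uv$ and $\{1,v\}$ if $u\in A_0$. The number of neighbors of $w$ in $R\cup(A_0\cap[w-1])$ is unaffected for $w\ne v$, and it changes by an even amount for $w=v$. No pair inside $W$ other than $uv$ is toggled. Thus the involution preserves the event on which we condition, and it exchanges the two statuses of $uv$.

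Toggling at most two pairs multiplies the probability of a graph by at most $\lambda=(1-\rho)^2/\rho^2$. So each status of $uv$ is at most $\lambda$ times as likely as the other, and each has conditional probability at least
\[
\frac1{1+\lambda}=\frac{\rho^2}{\rho^2+(1-\rho)^2}\ge\rho^2.\qedhere
\]
\end{proof}

Now condition on $A$, and fix distinct $b,b'\in B$. Consider one of the $|A|$ steps $i$ with $v_i\in A$, and note that $b$ and $b'$ both come before $v_i$. Reveal all pairs inside $\{v_1,\dots,v_i\}$ except $v_ib$ and $v_ib'$. This determines $\cP_{i-1}$. Suppose that $b$ and $b'$ lie in different parts $X$ and $X'$ of $\cP_{i-1}$. Exactly one status of $v_ib$ makes $e(v_i,X)$ odd, and exactly one status of $v_ib'$ makes $e(v_i,X')$ odd. By two applications of Claim~\ref{claim:toggle}, both statuses occur with probability at least $\rho^4$, and in that case $X$ and $X'$ are merged in step $i$.

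Hence, given $A$, the vertices $b$ and $b'$ stay apart through all $|A|$ of these steps with probability at most $(1-\rho^4)^{|A|}$. Summing over the pairs $\{b,b'\}$ and averaging over $A$, we get
\begin{equation}\label{eq:union}
\PP[\cE]\le\binom n2\,\EE\big[(1-\rho^4)^{|A|}\big].
\end{equation}

To bound this expectation, expose $G$ one vertex at a time. The graph induced on $[w-1]$ determines $A\cap[w-1]$. Given this graph, $w$ joins $A$ with probability at least $\rho$, because whatever the other pairs between $w$ and $[w-1]$ are, one status of $\{1,w\}$ puts $w$ in $A$. Therefore, for $w=3,\dots,n$,
\[
\EE\big[(1-\rho^4)^{|A\cap[w]|}\big]\le(1-\rho^5)\,\EE\big[(1-\rho^4)^{|A\cap[w-1]|}\big].
\]
So the expectation in \eqref{eq:union} is at most $(1-\rho^5)^{n-2}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unless $G$ is complete, some pair $R$ satisfies $e(R)\equiv e(G)$: take an edge if $e(G)$ is odd and a non-edge if $e(G)$ is even. The probability that $G$ is complete is $p^{\binom n2}\le(1-\rho^5)^{n-2}$. Summing Proposition~\ref{prop:pair} over all pairs $R$ gives
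\[
\PP[G\text{ is not even-degenerate}]\le\left(\binom n2^2+1\right)(1-\rho^5)^{n-2}\le\frac{n^4}{4}\,e^{-\rho^5(n-2)}\le n^4e^{-\rho^5n},
\]
where the last step uses $\rho\le1/2$.

For the lower bound we use an isolated edge as the obstruction (cf.\ \cite{JY24}). Suppose that $e(G)$ is even and that $\{1,2\}$ is an edge meeting no other edge. In an ordering witnessing even-degeneracy, the last two vertices would be non-adjacent, so every vertex would have an even number of later neighbors. But the earlier of $1$ and $2$ has exactly one. Thus $G$ is not even-degenerate. Revealing the pair $\{3,4\}$ last to settle the parity of $e(G)$, we see that this situation has probability at least $p(1-p)^{2(n-2)}\rho\ge\rho^{2n}$.
\end{proof}

\end{document}
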